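\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.} \sf}{\hfill$\diamond$\bigskip}
\def\Hom{\mathsf{Hom}}
\def\RHom{\mathsf{RHom}}
\def\End{\mathsf{End}}
\def\Tor{\mathsf{Tor}}
\def\Ker{\mathsf{Ker}}
\def\perf{\mathsf{perf}}
\def\tri{\mathsf{tri}}
\def\gr{\mathsf{gr}}
\def\D{\mathcal D}
\def\K{\mathcal K}

\begin{document}
\sf
\title{Cartan determinants, group actions and smooth finite dimensional dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act on an algebra of finite global dimension and fix its vertices. The Cartan determinant is then a unit of the representation ring $R(G)$, and it is $1$ in the positively graded case. We show that the Cartan determinant conjecture with coefficients in $R(G)$ is false for smooth finite dimensional dg algebras: for every unit $u$, the norm $uu^*$ is a Cartan determinant. These norms are exactly the determinants which occur for the complement of an exceptional sequence in a category with a full exceptional sequence. The main tools are a finite cell model of a product of matrix algebras and its Rees algebra.

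The examples are not ordinary algebras, and the conjecture without coefficients is not decided here.
\end{abstract}

\section{\sf Introduction}

The Cartan matrix of a finite dimensional algebra records the composition factors of its indecomposable projective modules. S. Eilenberg \cite{EILENBERG} proved that it is invertible over $\mathbb Z$ when the global dimension is finite. The Cartan determinant conjecture asserts that its determinant is then $1$.

D. Zacharia \cite{ZACHARIA} proved the conjecture in global dimension two, and G. V. Wilson \cite{WILSON} for positively graded algebras. Further cases are radical cube zero \cite{FZH}, quasi-hereditary algebras \cite{BF}, certain monoid gradings \cite{SAORIN} and, recently, finite representation type \cite{ENOMOTO,CHENGUO}. Y. Liu, Y. Shen and Z. Zhang \cite[Question 1.3]{LSZ} ask whether the determinant is also $1$ for smooth finite dimensional dg algebras. By D. Orlov \cite{ORLOV}, these embed in categories with a full exceptional sequence.

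Let a finite group $G$, of order invertible in the ground field, act on the algebra and fix its vertices. The entries of the Cartan matrix are now representations of $G$, and the determinant is a unit of $R(G)$. There are often infinitely many units, so that the equality $\det=1$ becomes a much stronger statement. Wilson's argument still proves it in the graded case, see Proposition \ref{graded}. We ask whether it holds in general, and we give a negative answer for dg algebras.

In Section \ref{elementary} we define \textit{elementary} dg algebras. Their projective modules have finite filtrations by simple modules, and their simple modules have finite projective resolutions, both in the derived sense. The ordinary algebras among them are precisely the split basic algebras of finite global dimension. Our main result is Theorem \ref{main}: for every unit $u\in R(G)$ there is a smooth elementary dg algebra with Cartan determinant $uu^*$, where $*$ is the duality. We also prove the converse for the algebras that we call stably exceptional. The cyclic group of order $5$ already gives a determinant of infinite order.

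We state the limits of this result. It settles neither the Cartan determinant conjecture nor the question of \cite{LSZ}: forgetting the action sends $uu^*$ to $1$. We have not found the version with coefficients stated in the literature, and we do not know whether it holds for ordinary algebras. What follows from Theorem \ref{main} is that no proof of the equality $\det=1$ for dg algebras can remain valid when dimensions are replaced by traces of automorphisms.

The construction has two steps. In Section \ref{cells} a unit of $R(G)$ provides a product of matrix algebras with a distinguished system of non primitive idempotents. We give it a finite cell model, following the method of C. T. C. Wall \cite{WALL} for CW-complexes. In Section \ref{triangular} we realize this model as a localization of a triangular dg algebra. Finite cell models and their compactifications by triangular algebras are due, without group actions, to A. Efimov \cite{EFIMOV}; we prove the special equivariant statements that we use. The new point is in Section \ref{determinant}: the kernel of the localization is elementary, although the product of matrix algebras has no augmentation, and its Cartan determinant remembers the unit. The role of $u$ is modelled on that of Whitehead torsion \cite{MILNOR}. The last section contains consequences and an example.

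\section{\sf Elementary dg algebras and their Cartan matrices}\label{elementary}

Throughout, $k$ is a field and $G$ is a finite group whose order is invertible in $k$. A \textit{representation} is a finite dimensional $kG$-module, and $R(G)$ is their Grothendieck ring. It is commutative and reduced, and duality defines an involution $*$ on it.

A \textit{$G$-dg algebra} is a dg algebra $D$ on which $G$ acts by automorphisms. Modules are equivariant right dg modules, that is dg modules over $D\rtimes G$. We write $\D(D)$ for their derived category and $\perf D$ for its compact objects.

For modules $M$ and $N$, the complex $\RHom_D(M,N)$ is a complex of $kG$-modules. If its total cohomology is finite dimensional, its Euler characteristic is $\chi(M,N)\in R(G)$. For representations $U$ and $U'$ we have
$$\chi(U\otimes M,U'\otimes N)=U^*U'\,\chi(M,N).$$
Hence a change of basis with matrix $H$ over $R(G)$ multiplies the determinant of the Gram matrix of $\chi$ by $\det H\cdot(\det H)^*$.

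Given modules $M_1,\dots,M_r$, let $\tri(M_1,\dots,M_r)$ be the smallest strictly full triangulated subcategory containing $U\otimes M_i$ for all $i$ and all representations $U$. We do \textit{not} add direct summands.

\begin{defi}\label{def elementary}
Let $D$ be a finite dimensional $G$-dg algebra with a complete set of $G$-invariant orthogonal idempotents $e_1,\dots,e_m$, closed and of degree zero. Let $\varepsilon:D\to k^m$ be a $G$-invariant morphism of dg algebras which sends $e_i$ to the $i$-th primitive idempotent, and let $S_1,\dots,S_m$ be the resulting one dimensional modules. We say that $D$ is \textit{elementary} if
$$\tri(e_1D,\dots,e_mD)=\perf D=\tri(S_1,\dots,S_m).$$
Its \textit{Cartan matrix} $C_D$ has entries $c_{ij}=\chi(e_iD,e_jD)\in R(G)$.
\end{defi}

\begin{rema}\
\begin{itemize}
\item Suppose that $D$ is concentrated in degree zero. Then $D\in\tri(S_1,\dots,S_m)$ means that $\Ker\,\varepsilon$ is nilpotent, and the $S_i$ are perfect if and only if the global dimension is finite. So the definition describes the split basic algebras of finite global dimension.
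\item We have $\chi(e_iD,S_j)=\delta_{ij}$. Therefore the $e_iD$ and the $S_i$ are two bases of $K_0(\perf D)$ over $R(G)$, and $[e_jD]=\sum_ic_{ij}[S_i]$. In particular $\det C_D$ is a unit of $R(G)$. This is Eilenberg's argument.
\end{itemize}
\end{rema}

For completeness we give Wilson's argument in this setting.

\begin{prop}\label{graded}
Let $D$ be elementary. Assume that it has an additional algebra grading $D=\bigoplus_{p\geq0}D_p$ by $G$-stable subcomplexes, where $D_0$ is spanned by the $e_i$ and $\Ker\,\varepsilon=D_{>0}$. Then $\det C_D=1$.
\end{prop}

\begin{proof}
Let $C(t)=1+J(t)$ be the graded Cartan matrix. The reduced bar complex computing $\Tor^D(k^m,k^m)$ is finite dimensional in each weight, and its Euler characteristic is $\sum_r(-J(t))^r=C(t)^{-1}$. This is a polynomial, since the $S_i$ are perfect. Thus $\det C(t)$ is a unit of $R(G)[t]$. As $R(G)$ is reduced, $\det C(1)=\det C(0)=1$.
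\end{proof}

Perfect modules $P_1,\dots,P_r$ form an \textit{exceptional sequence} if $\RHom(P_i,P_i)=k$ for all $i$ and $\RHom(P_i,P_j)=0$ for $i>j$. It is \textit{full} if $\tri(P_1,\dots,P_r)$ contains all the perfect modules. The classes of a full exceptional sequence are a basis of $K_0$ over $R(G)$, with unitriangular Gram matrix.

\begin{defi}
An elementary $G$-dg algebra $D$ is \textit{stably exceptional} if there are a finite dimensional $G$-dg algebra $B$ with a full exceptional sequence, and an exceptional sequence $P_1,\dots,P_r$ in $\perf B$, such that a $G$-equivariant bimodule induces an equivalence of $\perf D$ with
$$\{M\in\perf B\mid\RHom_B(M,P_j)=0\mbox{ for all }j\}.$$
\end{defi}

\begin{prop}\label{necessary}
If $D$ is stably exceptional, then $\det C_D=uu^*$ for a unit $u$ of $R(G)$.
\end{prop}

\begin{proof}
There is a semiorthogonal decomposition of $\perf B$ into $\perf D$ and $\tri(P_1,\dots,P_r)$. So the $e_iD$ together with the $P_j$ are a basis of $K_0(\perf B)$. Its Gram matrix is block triangular, with diagonal blocks $C_D$ and a unitriangular matrix. We compare this basis with a full exceptional sequence, and take for $u$ the determinant of the change of basis.
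\end{proof}

\section{\sf A finite cell model for a product of matrix algebras}\label{cells}

We fix an $n\times n$ matrix $X=(X_{ij})$ of representations whose determinant is a unit of $R(G)$. Every unit arises in this way. Indeed, for representations $a$ and $b$,
\begin{equation}\label{matrix}
\det\begin{pmatrix}a&b\\1&1\end{pmatrix}=a-b.
\end{equation}
Put
$$X_j=\bigoplus_iX_{ij},\qquad A=\prod_j\End_k(X_j),\qquad Y_j=X_j^*.$$
The group acts on $A$ by conjugation, and the $Y_j$ are its simple right modules. Let $e_i\in A$ be the projection onto the summands $X_{ij}$, $1\leq j\leq n$, and let $E=k^n$ be the span of the $e_i$. Then
\begin{equation}\label{decomposition}
Y_je_i=X_{ij}^*\qquad\mbox{and}\qquad e_iA=\bigoplus_jX_{ij}\otimes Y_j.
\end{equation}
In this section bimodules and maps are equivariant. A finite dimensional $A$-bimodule is \textit{free} if it is isomorphic to $A\otimes_EU\otimes_EA$ for an $E$-bimodule $U$.

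\begin{lemm}\label{stably free}
For every finite dimensional $A$-bimodule $M$ there is a free bimodule $M'$ such that $M\oplus M'$ is free.
\end{lemm}

\begin{proof}
We have $M=\bigoplus_{j,l}X_j\otimes M_{jl}\otimes Y_l$, and the matrix $(M_{jl})$ over $R(G)$ determines $M$ up to isomorphism. An $E$-bimodule $U$ is also a matrix of representations. The matrix of $A\otimes_EU\otimes_EA$ is $X^\dagger UX$, where $X^\dagger$ is the transpose of $(X_{ij}^*)$. Since $X$ is invertible, there are $E$-bimodules $U$ and $U'$ with $(M_{jl})=X^\dagger(U-U')X$. We take $M'=A\otimes_EU'\otimes_EA$.
\end{proof}

We now use homological degrees. Let $F=T_E(V)$ be a dg tensor algebra on $V=\bigoplus_{i\geq0}V_i$, with $V_i$ in degree $i$ and $H_0(F)=A$. The standard bimodule resolution of $F$ is the cone of $F\otimes_EV\otimes_EF\to F\otimes_EF$. So $A\otimes^L_FA$ is computed by a complex
$$K(F):\quad\cdots\to A\otimes_EV_1\otimes_EA\to A\otimes_EV_0\otimes_EA\to A\otimes_EA,$$
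where $V_i$ occurs in degree $i+1$.

\begin{lemm}\label{hurewicz}
Let $r\geq1$ and suppose $H_j(F)=0$ for $1\leq j<r$. Then $H_{r+1}(K(F))\simeq H_r(F)$.
\end{lemm}

\begin{proof}
The kernel $I$ of $F\to A$ has no homology in degrees less than $r$, and $H_r(I)=H_r(F)$. Hence
$$H_r(I\otimes^L_FA)=H_r(F)\otimes_AA=H_r(F).$$
The result follows from the triangle $I\otimes_F^LA\to A\to A\otimes^L_FA$.
\end{proof}

\begin{prop}\label{model}
There is a $G$-dg algebra $T=T_E(V_0\oplus V_1\oplus V_2)$, with $V_i$ finite dimensional in degree $i$, and a quasi-isomorphism $T\to A$ over $E$.
\end{prop}

\begin{proof}
Take $V_0=A$. The kernel of $T_E(V_0)\to A$ is generated by its elements of length at most two. Let $V_1$ be a copy of the space of these elements, with the tautological differential. The dg algebra $F=T_E(V_0\oplus V_1)$ has $H_0(F)=A$. By Lemma \ref{hurewicz}, the $A$-bimodule $H_1(F)$ is finite dimensional.

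Adding to $V_1$ an $E$-bimodule $U'$ with zero differential adds the direct summand $A\otimes_EU'\otimes_EA$ to $H_1(F)$. By Lemma \ref{stably free} we may therefore assume that
$$H_1(F)\simeq A\otimes_EV_2\otimes_EA$$
for some $V_2$. Equivariant $E$-bimodules are semisimple, so we can lift $V_2$ to cycles of $F$. This defines the differential on $V_2$, and hence $T$. We have $H_0(T)=A$ and $H_1(T)=0$.

Lemma \ref{hurewicz} gives $H_2(K(T))=0$. In other words the last differential of $K(T)$ is a surjection
$$A\otimes_EV_2\otimes_EA\longrightarrow H_2(K(F)).$$
By the same lemma, both sides have the dimension of $H_1(F)$. So this map is injective, and $K(T)$ has no homology in degrees $\geq3$. By induction on $r$, Lemma \ref{hurewicz} shows that $H_r(T)=0$ for all $r\geq2$.
\end{proof}

\section{\sf A triangular algebra and its localization}\label{triangular}

We give weight $1$ to $V_0$, weight $2$ to $V_1$, and weight $w$ to $V_2$. Here $w\geq2$ is large enough for the differential not to increase weights. Let $R_p\subset T$ be the span of the words of weight at most $p$. It is a finite dimensional complex, $R_0=E$, and $R_p=0$ for $p<0$.

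The Rees algebra is $R=\bigoplus_pR_p$. The element $1\in R_1$ is central in $R$, and we denote it by $t$. We have $R/(t-1)=T$ and $R/(t)=\gr\,T$. The latter is again the tensor algebra on $V_0\oplus V_1\oplus V_2$.

Let $B$ be the upper triangular matrix algebra
$$B=\begin{pmatrix}R_0&R_1&\cdots&R_w\\0&R_0&\cdots&R_{w-1}\\\vdots&&\ddots&\vdots\\0&0&\cdots&R_0\end{pmatrix}.$$
A $B$-module $N$ consists of complexes $N_0,\dots,N_w$ with actions $N_p\otimes R_r\to N_{p+r}$. For $0\leq p\leq w$ and $1\leq i\leq n$ we use the following modules.
\begin{itemize}
\item $O_p$ is the $p$-th row of $B$, and $O_{p,i}=e_iO_p$. We have $\RHom_B(O_p,N)=N_p$. The $O_{p,i}$, ordered by decreasing $p$, form a full exceptional sequence.
\item $\Sigma_{p,i}$ is the one dimensional quotient of $O_{p,i}$. Filtering by $p$ shows that the $\Sigma_{p,i}$ are perfect, and that $\perf B=\tri(\Sigma_{p,i})$. In particular finite dimensional modules are perfect.
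\item For $p\geq1$, $Z_{p,i}$ is the cone of $t^p:O_{p,i}\to O_{0,i}$, shifted by $[-1]$. Let $Z$ be the direct sum of all the $Z_{p,i}$.
\end{itemize}
Note that $\RHom_B(Z,N)=0$ if and only if $t:N_{p-1}\to N_p$ is a quasi-isomorphism for $1\leq p\leq w$.

The maps $R_p\subset T\to A$ give a morphism $B\to M_{w+1}(A)$. It provides adjoint functors
$$\Phi=-\otimes^L_BA^{w+1}:\D(B)\to\D(A),\qquad\Psi:\D(A)\to\D(B),\quad\Psi Y=Y^{w+1}.$$
We have $\Phi O_{p,i}=e_iA$, and $t$ acts as the identity between the components of $\Psi Y$. Hence $\Phi Z=0$ and $\RHom_B(Z,\Psi Y)=0$.

\begin{prop}\label{unit}
If $\RHom_B(Z,N)=0$, then the unit $N\to\Psi\Phi N$ is an isomorphism.
\end{prop}

\begin{proof}
We may forget the group action and assume that $N$ is semi-free. Replacing each cell $O_{p,i}$ by the graded module $e_iR(-p)$ gives a semi-free graded $R$-module $\widetilde N$. Its generators have weights between $0$ and $w$, and $\widetilde N_p=N_p$ in this range.

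The $T$-module $\widetilde N/(t-1)$ is semi-free, and it is the colimit of the $\widetilde N_p$ along $t$. Since $T\to A$ is a quasi-isomorphism, it is quasi-isomorphic to $\Phi N$. Therefore it suffices to prove that $t:\widetilde N_{p-1}\to\widetilde N_p$ is a quasi-isomorphism for all $p\geq1$. As $t$ is injective, this means that $\overline N=\widetilde N/t\widetilde N$ is acyclic in each weight $p\geq1$.

For $1\leq p\leq w$ this is the hypothesis. Let $p>w$. The module $\overline N$ is semi-free over $\gr\,T$ and has no generator in weight $p$. Thus multiplication gives an isomorphism of graded vector spaces
$$\overline N_p\simeq(\overline N_{p-1}\otimes_EV_0)\oplus(\overline N_{p-2}\otimes_EV_1)\oplus(\overline N_{p-w}\otimes_EV_2).$$
In $\gr\,T$ the differential of $V_i$ is a sum of non empty words in the $V_j$ with $j<i$. Hence the first summand is a subcomplex, and so is the sum of the first two. The successive quotients are the three displayed tensor products, with the differential of $\overline N$. They are acyclic by induction, since $p-w\geq1$.
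\end{proof}

Let $\K$ be the kernel of $\Phi$, and put $\K^c=\K\cap\perf B$ and $P_j=\Psi Y_j$. Let
$$D=\End_B(Z)$$
be the endomorphism dg algebra of $Z$. It is a finite dimensional $G$-dg algebra.

\begin{coro}\label{recollement}
\
\begin{enumerate}
\item The modules $P_j$ are perfect, and $\RHom_B(P_j,P_l)$ is $k$ for $j=l$ and $0$ otherwise.
\item Each $N\in\perf B$ fits in a functorial triangle $\rho N\to N\to\Psi\Phi N$ with $\rho N\in\K^c$. The category $\K^c$ is the left orthogonal of the $P_j$ in $\perf B$.
\item The functor $\RHom_B(Z,-)$ induces an equivalence $\K^c\to\perf D$. Every object of $\K^c$ is a direct summand of an object of $\tri(Z_{p,i})$.
\end{enumerate}
\end{coro}

\begin{proof}
We apply Proposition \ref{unit} to $\Psi Y$. Since $\Psi$ reflects isomorphisms, the counit $\Phi\Psi Y\to Y$ is an isomorphism. So $\Psi$ is fully faithful, and $\Phi\rho N=0$. If $N$ is perfect, then $\Phi N$ is a finite sum of shifts of modules $U\otimes Y_j$. Hence $\Psi\Phi N$ and $\rho N$ are perfect. With the adjunction, this proves 1 and 2.

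If $N\in\K$ and $\RHom_B(Z,N)=0$, then $N\simeq\Psi\Phi N=0$. Thus $kG\otimes Z$ is a compact generator of $\K$. Statement 3 follows from B. Keller's Morita theorem and the description of compact objects \cite[Sections 4.3 and 5.3]{KELLER}, applied to $B\rtimes G$.
\end{proof}

\section{\sf The Cartan determinant}\label{determinant}

The summands $Z_{p,i}$ of $Z$ give a complete set of $nw$ invariant orthogonal idempotents of $D$. For $p,q\geq1$ the complex $\Hom_B(Z_{p,i},\Sigma_{q,j})$ is $k$ in degree zero if $(p,i)=(q,j)$, and it is $0$ otherwise. Indeed $\Sigma_{q,j}$ receives no map from $O_0$. So we obtain one dimensional $D$-modules
$$S_{q,j}=\Hom_B(Z,\Sigma_{q,j}),\qquad 1\leq q\leq w,\quad 1\leq j\leq n,$$
and a morphism $\varepsilon:D\to k^{nw}$ as in Definition \ref{def elementary}. Under the equivalence of Corollary \ref{recollement}, the module $S_{q,j}$ corresponds to $\rho\Sigma_{q,j}$.

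We will use the following result of R. W. Thomason \cite[Theorem 2.1]{THOMASON}. Let $\mathcal S$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal T$. If every object of $\mathcal T$ is a direct summand of an object of $\mathcal S$, and the classes of the objects of $\mathcal S$ generate $K_0(\mathcal T)$, then $\mathcal S=\mathcal T$.

\begin{prop}\label{is elementary}
The $G$-dg algebra $D$ is elementary, stably exceptional and smooth.
\end{prop}

\begin{proof}
We first consider the projective modules. By Corollary \ref{recollement}, the group $K_0(\K^c)$ is the kernel of
$$\Phi:K_0(\perf B)\to K_0(\perf A).$$
The source has the basis formed by the $Z_{p,i}$ and the $O_{0,i}$. By (\ref{decomposition}), the image of $[O_{0,i}]$ is $\sum_jX_{ij}[Y_j]$. These images are a basis of the target, because $X$ is invertible. So the kernel is spanned by the $[Z_{p,i}]$. Thomason's theorem gives $\K^c=\tri(Z_{p,i})$.

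Next let $\mathcal S=\tri(\rho\Sigma_{q,i}\mid q\geq1)$. The functor $\rho:\perf B\to\K^c$ is exact and essentially surjective. Hence $\K^c$ is generated by $\mathcal S$ and the $\rho\Sigma_{0,i}$.

The components of $P_j$ of positive index form a submodule, which lies in $\tri(\Sigma_{q,i}\mid q\geq1)$. By (\ref{decomposition}) the quotient is $\bigoplus_iX_{ij}^*\otimes\Sigma_{0,i}$. Since $\rho P_j=0$, we infer that
\begin{equation}\label{relation}
\bigoplus_iX_{ij}^*\otimes\rho\Sigma_{0,i}\in\mathcal S\qquad\mbox{for all }j.
\end{equation}
We use this twice.
\begin{itemize}
\item For each $i$ some $X_{ij}$ is non zero, and the trivial representation is a direct summand of $X_{ij}\otimes X_{ij}^*$. Tensoring (\ref{relation}) by $X_{ij}$ shows that $\rho\Sigma_{0,i}$ is a summand of an object of $\mathcal S$. Hence so is every object of $\K^c$.
\item The matrix $(X_{ij}^*)$ is invertible over $R(G)$. Thus (\ref{relation}) shows that each class $[\rho\Sigma_{0,i}]$ is a combination of classes of objects of $\mathcal S$.
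\end{itemize}
By Thomason's theorem $\mathcal S=\K^c$, so $D$ is elementary. It is stably exceptional by Corollary \ref{recollement}.

Finally we forget the action; Section \ref{triangular} remains valid for the trivial group. The algebra $B$ is smooth, since it is finite dimensional and triangular with diagonal $E^{w+1}$. A component of a semiorthogonal decomposition of a smooth dg category is smooth, by V. Lunts and O. Schn\"urer \cite[Theorem 3.24]{LS}. Therefore $D$ is smooth.
\end{proof}

\begin{prop}\label{computation}
We have $\det C_D=\big(\det X\cdot(\det X)^*\big)^{-1}$.
\end{prop}

\begin{proof}
We compare three bases of $K_0(\perf B)$. The Gram determinant of the $O_{p,i}$ is $1$. Since $[Z_{p,i}]=[O_{p,i}]-[O_{0,i}]$, the same holds for the basis formed by the $Z_{p,i}$ and the $O_{0,i}$.

The third basis is formed by the $Z_{p,i}$ and the $P_j$. We have $\chi(Z_{p,i},P_j)=0$ and $\chi(P_j,P_l)=\delta_{jl}$, so its Gram determinant is $\det C_D$. The triangle of Corollary \ref{recollement} for $O_{0,i}$ gives
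$$[O_{0,i}]\equiv\sum_jX_{ij}[P_j]$$
modulo the span of the $[Z_{p,l}]$. The change from the third basis to the second has therefore determinant $\det X$. Hence
$$1=\det X\cdot(\det X)^*\cdot\det C_D.$$
\end{proof}

\begin{theo}\label{main}
Let $G$ be a finite group of order invertible in a field $k$, and let $\delta\in R(G)$. The following are equivalent.
\begin{enumerate}
\item There is a unit $u$ of $R(G)$ such that $\delta=uu^*$.
\item There is a smooth, finite dimensional, elementary and stably exceptional $G$-dg algebra $D$ with $\det C_D=\delta$.
\end{enumerate}
\end{theo}

\begin{proof}
Given $u$, we choose by (\ref{matrix}) a matrix of representations $X$ with $\det X=u^{-1}$. Propositions \ref{is elementary} and \ref{computation} give 2. The converse is Proposition \ref{necessary}.
\end{proof}

\section{\sf Consequences and an example}

In this section $k=\mathbb C$, and we view the elements of $R(G)$ as virtual characters. The value of $\det C_D$ at $g\in G$ is the determinant of the matrix of supertraces of $g$ on the complexes $e_jDe_i$.

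\begin{coro}\label{groups}
Every stably exceptional $G$-dg algebra has Cartan determinant $1$ if and only if every unit of $R(G)$ has finite order. For a cyclic group this happens if and only if its order is $1,2,3,4$ or $6$.
\end{coro}

\begin{proof}
We have $(uu^*)(g)=|u(g)|^2$. If $u$ has finite order, then $uu^*=1$. Conversely, suppose $uu^*=1$. The values of $u$ are algebraic integers of modulus $1$, and they are permuted by Galois conjugation. By Kronecker's theorem they are roots of unity, so $u$ has finite order. The first assertion now follows from Theorem \ref{main}.

For a cyclic group, $R(G)$ is the integral group ring of the dual group. The second assertion is then G. Higman's theorem \cite{HIGMAN}.
\end{proof}

\begin{exam}
Let $G$ be cyclic of order $5$, so that $R(G)=\mathbb Z[x]/(x^5-1)$. We have
$$(x+x^4-1)(x^2+x^3-1)=1.$$
Take
$$X=\begin{pmatrix}x+x^4&1\\1&1\end{pmatrix}.$$
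Then $A=M_3(\mathbb C)\times M_2(\mathbb C)$, and the idempotents $e_1$ and $e_2$ have ranks $(2,1)$ and $(1,1)$. The resulting dg algebra has
$$\det C_D=(x^2+x^3-1)^2=3+x+x^4-2x^2-2x^3.$$
The value at the identity is $1$, and the values at the other elements are $(7\pm3\sqrt5)/2$. By Proposition \ref{graded}, no elementary $G$-dg algebra with this Cartan matrix has a $G$-stable positive grading.
\end{exam}

\begin{rema}
The algebra $D$ is built from two term complexes, and it is not concentrated in degree zero. We do not know whether an ordinary algebra of finite global dimension can have a Cartan determinant different from $1$ in $R(G)$. By Proposition \ref{necessary}, a stably exceptional example still has positive determinant at every element of $G$. In particular, a negative answer to \cite[Question 1.3]{LSZ} cannot come from a stably exceptional algebra.
\end{rema}

\begin{thebibliography}{99}
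\footnotesize
\bibitem{BF} W. D. Burgess, K. R. Fuller, On quasihereditary rings. Proc. Amer. Math. Soc. 106 (1989), 321--328.
\bibitem{CHENGUO} L. Chen, Q. Guo, The Cartan determinant conjecture for representation-finite Artin algebras. arXiv:2610.14638.
\bibitem{EFIMOV} A. I. Efimov, Wall finiteness obstruction for DG categories. Preprint, 2023.
\bibitem{EILENBERG} S. Eilenberg, Algebras of cohomologically finite dimension. Comment. Math. Helv. 28 (1954), 310--319.
\bibitem{ENOMOTO} H. Enomoto, The Cartan determinant conjecture for representation-finite algebras. arXiv:2608.23132.
\bibitem{FZH} K. R. Fuller, B. Zimmermann-Huisgen, On the generalized Nakayama conjecture and the Cartan determinant problem. Trans. Amer. Math. Soc. 294 (1986), 679--691.
\bibitem{HIGMAN} G. Higman, The units of group-rings. Proc. London Math. Soc. 46 (1940), 231--248.
\bibitem{KELLER} B. Keller, Deriving DG categories. Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.
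\bibitem{LSZ} Y. Liu, Y. Shen, Z. Zhang, Cartan determinants in algebraic geometry. arXiv:2609.29598.
\bibitem{LS} V. A. Lunts, O. M. Schn\"urer, Smoothness of equivariant derived categories. Proc. London Math. Soc. 108 (2014), 1226--1276.
\bibitem{MILNOR} J. Milnor, Whitehead torsion. Bull. Amer. Math. Soc. 72 (1966), 358--426.
\bibitem{ORLOV} D. Orlov, Finite-dimensional differential graded algebras and their geometric realizations. Adv. Math. 366 (2020), 107096.
\bibitem{SAORIN} M. Saor\'{\i}n, Monoid gradings on algebras and the Cartan determinant conjecture. Proc. Edinburgh Math. Soc. 41 (1998), 539--551.
\bibitem{THOMASON} R. W. Thomason, The classification of triangulated subcategories. Compositio Math. 105 (1997), 1--27.
\bibitem{WALL} C. T. C. Wall, Finiteness conditions for CW-complexes. Ann. of Math. 81 (1965), 56--69.
\bibitem{WILSON} G. V. Wilson, The Cartan map on categories of graded modules. J. Algebra 85 (1983), 390--398.
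\bibitem{ZACHARIA} D. Zacharia, On the Cartan matrix of an Artin algebra of global dimension two. J. Algebra 82 (1983), 353--357.
\end{thebibliography}

\end{document}
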